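\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Chi}{\tilde\chi}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\aiBim}{\mathsf{Bim}_{\rm ai}}
\newcommand{\ctBim}{\mathsf{Bim}_{\rm ct}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\cC}{\mathcal C}
\newcommand{\bbC}{\mathbb C}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\title{A short route to gauging the categorical Connes' $\tilde\chi(M)$}
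\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act outerly on a $\rm II_1$ factor $M$, with centrally
trivial part $K$ and approximately inner part $L$. We give a short proof of
Q.~Chen's theorem that $\Rep(G/KL)$ is a braided full subcategory of
$\Chi(M\rtimes G)$, and we remove the McDuff hypothesis. The proof rests on a
zero-one law: a single nonzero central sequence of vectors makes an irreducible
bimodule approximately inner.

We also give short, mutually independent proofs of Chen's gauging formula for
trivial $L$ and of the realization of $\Rep(G)$ as $\Chi$ of a McDuff factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bifinite bimodules of a $\rm II_1$ factor $M$ form a unitary tensor
category, which in general has no braiding. Extending Connes' group $\chi(M)$
\cite{Con75}, Popa singled out the subcategory $\Chi(M)$ of approximately inner,
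centrally trivial bimodules \cite{Pop94}. Chen, Jones and Penneys showed that it
is braided \cite{CJP24}.

For conformal nets, passing to a finite orbifold changes the braided category of
sectors by an equivariantization \cite{Mug05}. Chen \cite{Che26} found the same
behavior for $\Chi$ of a crossed product. The purpose of this paper is to prove
these results by elementary means. Throughout, $\psi:G\to\Aut(M)$ is an outer
action of a finite group, and
\[
K=\{g\mid \psi_g\text{ is centrally trivial}\},\qquad
L=\{g\mid \psi_g\text{ is approximately inner}\}.
\]
Both are normal subgroups of $G$. As in \cite{CJP24}, $\rm II_1$ factors other
than ultrapowers have separable predual.

\begin{thmalpha}\label{thm:A}
For any $\rm II_1$ factor $M$, the canonical embedding
$\Rep(G)\to\Bim(M\rtimes G)$ sends $\Rep(G/K)$ to approximately inner bimodules
and $\Rep(G/L)$ to centrally trivial bimodules. It makes $\Rep(G/KL)$ a unitary
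braided full subcategory of $\Chi(M\rtimes G)$.
\end{thmalpha}

For McDuff $M$ this is \cite[Thm.~A]{Che26}. The proof there works with the
central sequence algebra $M_\omega$ as a factor, and builds an approximately
inner basis by trivializing a cocycle on it. We show instead that one nonzero
central sequence suffices (Proposition~\ref{prop:01}). By the definition of $K$,
such sequences exist for the summands of a faithful representation of $G/K$, and
tensor powers supply all other representations. No information about the
structure of $M_\omega$ is needed.

When $L$ is trivial, the whole of $\Chi(M\rtimes G)$ can be described.

\begin{thmalpha}\label{thm:B}
Let $M$ be any $\rm II_1$ factor and suppose $L$ is trivial. Put $N=M\rtimes K$
and
\[
\cC=\bigoplus_{gK\in G/K}\bigl(Nu_g\boxtimes_N\ctBim(N)\bigr)\cap\aiBim(N),
\qquad\text{where } Nu_g\cong{}_{\psi_{g^{-1}}}L^2(N).
\]
Then $\Chi(M\rtimes G)\cong\cC^{G/K}$ as unitary braided tensor categories
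containing $\Rep(G/K)$. Equivalently, $\Chi(M\rtimes G)_{G/K}\cong\cC$ as
unitary $G/K$-crossed braided tensor categories.
\end{thmalpha}

For McDuff $M$ this is \cite[Thm.~B]{Che26}, proved there using Q-system
realization, graphical calculus and a Morita equivalence. Our equivalence is
induction from $N$. Its inverse takes the largest approximately inner
$N$-subbimodule.

\begin{thmalpha}\label{thm:C}
Let $G$ act outerly on non-Gamma $\rm II_1$ factors $N_1,N_2,\dots$, and
diagonally on $M=\overline\bigotimes_{i\ge1}N_i$. Then
$\Chi(M\rtimes G)\cong\Rep(G)$ as unitary braided tensor categories.
\end{thmalpha}

When all the actions are the same, this is \cite[Thm.~D]{Che26}. That proof
combines the gauging formula with a classification of $\ctBim(M)$, Popa's theory
of approximately inner subfactors, and Mingo's description of approximately
inner automorphisms. We use none of these. By Theorem~\ref{thm:A} it is enough
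to find an $M$-central vector in each nonzero object of $\Chi(M\rtimes G)$, and
we get one by averaging twice.

\begin{coralpha}\label{cor:D}
For every finite group $G$, some McDuff $\rm II_1$ factor has
$\Chi\cong\Rep(G)$. In particular, $\Chi$ need not be modular.
\end{coralpha}

Apart from textbook facts and the definition of $\Chi$ with its braiding, we
quote three results. Connes' spectral gap theorem for non-Gamma factors is used
in Theorem~\ref{thm:C}, McDuff's criterion in Corollary~\ref{cor:D}, and the
general equivariantization correspondence for the last sentence of
Theorem~\ref{thm:B}. We do not revisit the comparison with Connes' exact
sequence in \cite[Thm.~C]{Che26}, on which none of the results above depends.

Several ideas are borrowed. For automorphisms, Proposition~\ref{prop:01} goes
back to Connes \cite[Thm.~3.1]{Con76}. Its proof adapts the $2\times2$ matrix
argument of Jones' notes \cite{Jon}, as reproduced in \cite{Che26}. In place of
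factoriality we use a reindexing argument in the style of \cite{Ocn85}; a related
use of weak limits appears in \cite[\S3]{BMO20}. The argument for
Proposition~\ref{prop:ct} is that of \cite{Che26}. Proposition~\ref{prop:ai} is
a relative of the Rokhlin theorems for centrally free actions \cite{Ocn85,Nis26}.
Section~\ref{sec:example} follows the pattern of Popa's computation of $\chi$ for
inductive limits \cite[Lem.~2.4--2.6]{Pop10}.

\medskip
\noindent\textbf{Outline.}
In \S\ref{sec:background} we phrase the definitions in terms of ultrapowers.
In \S\ref{sec:rep} we prove the zero-one law and Theorem~\ref{thm:A}.
Theorem~\ref{thm:B} is proved in \S\ref{sec:gauging}, and Theorem~\ref{thm:C} in
\S\ref{sec:example}. The last two sections can be read in either order.

\section{Background}\label{sec:background}

\subsection{Ultrapowers of bimodules}
Fix a free ultrafilter $\omega$ on $\mathbb N$. For a $\rm II_1$ factor $P$, put
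$P_\omega=P'\cap P^\omega$. We write $E:P^\omega\to P$ for the trace-preserving
conditional expectation, which takes the weak limit along $\omega$.

Let $\Bim(P)$ be the semisimple category of bifinite $P$-bimodules. We work with
bounded vectors, so $X\in\Bim(P)$ is a finitely generated projective right
Hilbert $P$-module with a normal left action. Put $\|x\|_2^2=\tr\ip xx$.

The linking algebra $A=\End((X\oplus P)_P)$ is a $\rm II_1$ factor, and the left
action embeds $P$ in it diagonally. If $e,f\in A$ are the projections onto $X$
and $P$, then $X=eAf$, $\ip xy=x^*y$ and $|x\rangle\langle y|=xy^*$. Put
\[
X^\omega=eA^\omega f,\qquad
X_\omega=\{\xi\in X^\omega\mid a\xi=\xi a\text{ for all }a\in P\}.
\]
Thus $X^\omega$ consists of bounded sequences in $X$ modulo $\|\cdot\|_2$-null
ones. It is a $P^\omega$-bimodule with a $P^\omega$-valued inner product, and $E$
restricts to a $\|\cdot\|_2$-contractive $P$-bimodule map $X^\omega\to X$.

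A \emph{basis} is a finite family with $\sum_i|\xi_i\rangle\langle\xi_i|=1$. A
basis of $X$ is also one of $X^\omega$, so
$(X\boxtimes Y)^\omega=X^\omega\boxtimes Y^\omega$. Restricting $X$ to a finite
index subfactor $N$, with inner product $E_N\ip\cdot\cdot$, does not change
$X^\omega$. A vector is \emph{$B$-central} if it commutes with every element of
$B$.

\subsection{Categorical Connes' $\Chi$}
In this notation, the definitions of \cite{CJP24,Che26} read as follows.
\begin{itemize}
\item $X$ is \emph{approximately inner} if $X^\omega$ has a basis contained in
$X_\omega$. We call this a \emph{central basis}.
\item $Y$ is \emph{centrally trivial} if $ay=ya$ for all $a\in P_\omega$ and
$y\in Y$.
\end{itemize}
The resulting full subcategories $\aiBim(P)$ and $\ctBim(P)$ are closed under
direct sums, subbimodules and tensor products. Their intersection is $\Chi(P)$.

Let $X$ have a central basis $\{\xi_i\}$, and let $Y$ be centrally trivial with
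basis $\{y_j\}$. By \cite{CJP24}, the operator
$\sum_{i,j}|y_j\boxtimes\xi_i\rangle\langle\xi_i\boxtimes y_j|$ is the ultrapower
of a bimodule unitary $u_{X,Y}:X\boxtimes Y\to Y\boxtimes X$. These unitaries
define the braiding of $\Chi(P)$. We will only use the formula
\begin{equation}\label{eq:braid}
u_{X,Y}(\xi\boxtimes y)=y\boxtimes\xi\qquad(\xi\in X_\omega,\ y\in Y).
\end{equation}
To see it, note that $\ip{\xi_i}\xi\in P_\omega$ commutes with $y$. So the left
side is $\sum_{i,j}y_j\boxtimes\xi_i\ip{y_j}y\ip{\xi_i}\xi$, and we move
$\ip{y_j}y\in P$ past $\xi_i$. Since $\{\xi_i\boxtimes y_j\}$ is a basis, a right
module map on $X\boxtimes Y$ is determined by its values on the vectors
$\xi_i\boxtimes y_j$.

\subsection{Crossed products}
From now on $P=M\rtimes G=\bigoplus_gMu_g$, with $u_gau_g^*=\psi_g(a)$ for
$a\in M$. Outerness gives $M'\cap P=\bbC$. For $(H,\pi)\in\Rep(G)$, let $F(H)$ be
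the right Hilbert module $H\otimes P$ with left action
\[
au_g(\eta\otimes x)=\pi_g\eta\otimes au_gx\qquad(a\in M).
\]
This is a unitary tensor functor, with tensorator
$(\eta\otimes1)\boxtimes(\zeta\otimes x)\mapsto\eta\otimes\zeta\otimes x$. It is
fully faithful. Indeed, a bimodule map $F(H)\to F(H')$ is a matrix over
$M'\cap P=\bbC$, and it commutes with the $u_g$ exactly when it intertwines the
representations.

\subsection{Two ways to produce central vectors}
Let $B\subseteq P$ be a von Neumann subalgebra and $x\in X\in\Bim(P)$. The
$\|\cdot\|_2$-closed convex hull of $\{vxv^*\mid v\in U(B)\}$ is norm bounded, so
it lies in $X$. Its unique element of least $2$-norm, $\av_B(x)$, is $B$-central.
We have $\tr\ip\eta{\av_B(x)}=\tr\ip\eta x$ for every $B$-central $\eta$, and
\begin{equation}\label{eq:av}
x\neq0,\quad \av_B(x)=0\quad\Longrightarrow\quad
\|[v,x]\|_2>\tfrac12\|x\|_2\ \text{ for some }v\in U(B).
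\end{equation}

The second device is standard in the Galois theory of rings \cite{CHR65}. Let a
finite group $\Gamma$ act on a unital $*$-algebra $T$. A \emph{Galois family} is
a finite family $b_i\in T$ with $\sum_ib_i\gamma(b_i^*)=\delta_{\gamma,1}$ for
all $\gamma\in\Gamma$.

\begin{lem}\label{lem:galois}
If $T$ has a Galois family, every $T^\Gamma$-central vector $y$ in a $T$-bimodule
is a sum $\sum_\gamma y_\gamma$ with $y_\gamma a=\gamma(a)y_\gamma$ for all
$a\in T$.
\end{lem}

\begin{proof}
Put $S=\sum_\gamma\gamma:T\to T^\Gamma$. The defining relation and its adjoint
give $a=\sum_ib_iS(b_i^*a)=\sum_iS(ab_i)b_i^*$ for $a\in T$. Set
$y_\gamma=\sum_i\gamma(b_i)yb_i^*$. Then
$\sum_\gamma y_\gamma=y\sum_iS(b_i)b_i^*=y$, and
\[
\gamma(a)y_\gamma=\sum_{i,j}\gamma(b_j)S(b_j^*ab_i)\,y\,b_i^*
=\sum_j\gamma(b_j)\,y\,b_j^*a=y_\gamma a.\qedhere
\]
\end{proof}

\section{Representation subcategories in $\Chi(M\rtimes G)$}\label{sec:rep}

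\subsection{A zero-one law}
In this subsection $Q$ is an arbitrary $\rm II_1$ factor.

\begin{lem}\label{lem:E}
Let $Q\subseteq B\subseteq A$ be $\rm II_1$ factors. If $z\in A^\omega$ commutes
with $Q'\cap B^\omega$, then so does $E(z)$.
\end{lem}

\begin{proof}
Suppose that $\|[E(z),d]\|_2>\delta>0$ for some $d=(d_m)\in Q'\cap B^\omega$.
Since $Q$ is separable, we can choose $c_1,c_2,\dots$ among the $d_m$ with
$\|[E(z),c_k]\|_2>\delta$ and $\lim_k\|[c_k,a]\|_2=0$ for all $a\in Q$.

As $[E(z),c_k]=E([z,c_k])$, we have $\|[z,c_k]\|_2>\delta$. Writing $z=(z_n)$,
the set $S_k=\{n\ge k\mid\|[z_n,c_k]\|_2>\delta\}$ therefore belongs to $\omega$.
Let $k(n)$ be the largest $k$ with $n\in S_k$, or $1$ if there is none. Then
$k(n)\to\infty$ along $\omega$, so $c=(c_{k(n)})_n$ lies in $Q'\cap B^\omega$.
But $\|[z,c]\|_2\ge\delta$, a contradiction.
\end{proof}

\begin{prop}\label{prop:01}
An irreducible $X\in\Bim(Q)$ with $X_\omega\neq0$ is approximately inner. If
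$\theta\in\Aut(Q)$ and some nonzero $x\in Q^\omega$ satisfies $\theta(a)x=xa$ for
all $a\in Q$, then $\theta$ is approximately inner.
\end{prop}

\begin{proof}
Let $A$ be the linking algebra of $X$ and $D=Q'\cap A^\omega$, so that
$eDf=X_\omega\neq0$. Let $z$ be in the center of $D$. Then $E(z)\in Q'\cap A$, and
$E(z)$ commutes with $D$ by Lemma~\ref{lem:E}. It commutes with $e$ and $f$, so
irreducibility gives $E(z)\in\bbC e+\bbC f$. It also commutes with a nonzero
element of $eDf$, so $E(z)=\tr(z)1$. Hence
\[
\tr(ze)=\tr(E(z)e)=\tr(z)\tr(e),\qquad\tr(zf)=\tr(z)\tr(f).
\]
In other words, the center-valued traces of $e$ and $f$ in $D$ are the scalars
$\tr(e)$ and $\tr(f)$.

Choose $k$ with $k\tr(f)\ge\tr(e)$. Comparison of projections in $M_k(D)$ gives
$\xi_1,\dots,\xi_k\in eDf$ with $\sum_i\xi_i\xi_i^*=e$. This is a central basis.

For the second claim, take $X=Q$ with the left action twisted by $\theta$. Then
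$\tr(e)=\tr(f)$, so $e$ and $f$ are equivalent in $D$. This gives a unitary
$v\in Q^\omega$ with $\theta(a)v=va$ for $a\in Q$, and $v$ lifts to a sequence of
unitaries.
\end{proof}

\begin{rem}
Conjugation identifies $X_\omega$ with $(\overline X)_\omega$, so $\aiBim(Q)$ is
closed under conjugates. The same is clear for $\ctBim(Q)$. Asking that the dual
also lie in $\Chi$ therefore does not change the definition.
\end{rem}

\subsection{$\Rep(G/K)$ is approximately inner}

\begin{prop}\label{prop:ai}
If $H\in\Rep(G/K)$, then $F(H)$ is approximately inner.
\end{prop}

\begin{proof}
By definition, $K$ is the kernel of the action of $G$ on $M_\omega$. So there is
a finite dimensional invariant subspace $V\subseteq M_\omega$ on which $G/K$ acts
faithfully. Let $W$ be an irreducible summand of $V$, with orthonormal basis
$\{a_i\}$. The nonzero vector
\[
\xi=\sum_i\overline{a_i}\otimes a_i\in\overline W\otimes M_\omega
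\subseteq F(\overline W)^\omega
\]
commutes with $M$. It commutes with each $u_g$ because it is invariant under the
diagonal action. By Proposition~\ref{prop:01}, $F(\overline W)$ is approximately
inner, and hence so is $F(\overline V)$. By Burnside's theorem, every irreducible
representation of $G/K$ occurs in a tensor power of the faithful representation
$\overline V$.
\end{proof}

\subsection{$\Rep(G/L)$ is centrally trivial}
Suppose $x=\sum_gx_gu_g\in P^\omega$ commutes with $M$, where $x_g\in M^\omega$.
Then $\psi_g(a)x_g^*=x_g^*a$ for $a\in M$, so Proposition~\ref{prop:01} gives
$x_g=0$ for $g\notin L$. Thus
\begin{equation}\label{eq:support}
M'\cap P^\omega\subseteq\bigoplus_{g\in L}M^\omega u_g.
\end{equation}

\begin{prop}\label{prop:ct}
If $H\in\Rep(G/L)$, then $F(H)$ is centrally trivial.
\end{prop}

\begin{proof}
Since $L$ acts trivially on $H$, \eqref{eq:support} gives
\begin{equation}\label{eq:secondleg}
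x(\eta\otimes p)=\eta\otimes xp\qquad(x\in M'\cap P^\omega,\ \eta\in H,\ p\in P).
\end{equation}
For $x\in P_\omega$, the right side equals $(\eta\otimes p)x$.
\end{proof}

\subsection{The embedding is braided}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:ai} and~\ref{prop:ct}, $F$ embeds $\Rep(G/KL)$ fully in
$\Chi(P)$. Let $H,H'\in\Rep(G/KL)$, $\xi\in F(H)_\omega$ and $\zeta\in H'$. Write
$\xi=\sum_i\eta_i\otimes x_i$ with $\{\eta_i\}$ orthonormal. Then each $x_i$
commutes with $M$. By \eqref{eq:secondleg} applied to $H'$, the tensorators send
\[
\xi\boxtimes(\zeta\otimes1)\mapsto\sum_i\eta_i\otimes\zeta\otimes x_i,\qquad
(\zeta\otimes1)\boxtimes\xi\mapsto\sum_i\zeta\otimes\eta_i\otimes x_i.
\]
So by \eqref{eq:braid}, $u_{F(H),F(H')}$ agrees with the flip of $H$ and $H'$ on
all vectors $\xi\boxtimes(\zeta\otimes1)$. These include a basis.
\end{proof}

\section{The gauging formula}\label{sec:gauging}

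In this section $L$ is trivial. Put $\Gamma=G/K$ and $N=M\rtimes K$. For
$\gamma=gK$ put $P_\gamma=Nu_g$. By \eqref{eq:support},
$M'\cap P^\omega=M_\omega$, and $K$ fixes this algebra pointwise. Hence
\begin{equation}\label{eq:commutants}
N'\cap P^\omega=N_\omega=M_\omega,\qquad P_\omega=(N_\omega)^\Gamma.
\end{equation}
In particular, the elements of $F(\ell^2\Gamma)_\omega$ are the vectors
$\sum_\gamma\delta_\gamma\otimes\gamma(b)$ with $b\in N_\omega$.
Proposition~\ref{prop:ai} gives a basis of such vectors. That is, there are
finitely many $b_i\in N_\omega$ with
\begin{equation}\label{eq:b}
\sum_i\gamma(b_i)\gamma'(b_i^*)=\delta_{\gamma,\gamma'}
\qquad(\gamma,\gamma'\in\Gamma).
\end{equation}
So $N_\omega$ has a Galois family.

\subsection{The crossed braided category}
An $N$-bimodule $Y$ lies in $P_\gamma\boxtimes\ctBim(N)$ exactly when
$P_{\gamma^{-1}}\boxtimes Y$ is centrally trivial, that is, when
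\begin{equation}\label{eq:degree}
ya=\gamma(a)y\qquad(y\in Y,\ a\in N_\omega).
\end{equation}
Let $\cC_\gamma$ consist of the approximately inner $Y$ satisfying
\eqref{eq:degree}. By \eqref{eq:b}, a nonzero vector satisfies \eqref{eq:degree}
for at most one $\gamma$. So $\cC=\bigoplus_\gamma\cC_\gamma$ is a full
subcategory of $\Bim(N)$, and
$\cC_\gamma\boxtimes\cC_{\gamma'}\subseteq\cC_{\gamma\gamma'}$.

The group $\Gamma$ acts on $\Bim(N)$ by
$T_\gamma Y=P_\gamma\boxtimes Y\boxtimes P_{\gamma^{-1}}$, with coherence maps
given by multiplication in $P$. For $\xi\in Y_\omega$, the vector
$\gamma(\xi)=u_g\boxtimes\xi\boxtimes u_g^*\in(T_\gamma Y)_\omega$ depends only
on $\gamma=gK$. This map takes central bases to central bases, and
$T_\gamma\cC_{\gamma'}\subseteq\cC_{\gamma\gamma'\gamma^{-1}}$ by
\eqref{eq:degree}.

Let $X\in\cC$ and $Y=P_\gamma\boxtimes Y'\in\cC_\gamma$, with $Y'$ centrally
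trivial. Identify $X\boxtimes P_\gamma$ with
$P_\gamma\boxtimes T_{\gamma^{-1}}X$, and then apply
$1\boxtimes u_{T_{\gamma^{-1}}X,Y'}$. By \eqref{eq:braid}, the result is a
unitary
\begin{equation}\label{eq:crossed}
c_{X,Y}:X\boxtimes Y\to Y\boxtimes T_{\gamma^{-1}}X,\qquad
\xi\boxtimes y\mapsto y\boxtimes\gamma^{-1}(\xi)\quad(\xi\in X_\omega,\ y\in Y).
\end{equation}
We write crossed braidings in this form because it extends $u$; the inverse has
the other customary form.

The axioms can be read off from \eqref{eq:crossed}, which shows naturality at
once. Let $y,y'$ have degrees $\gamma,\gamma'$, and let $\xi,\xi'$ be central.
Both sides of the two hexagon identities act by
\[
\xi\boxtimes\xi'\boxtimes y\mapsto
y\boxtimes\gamma^{-1}(\xi)\boxtimes\gamma^{-1}(\xi'),\qquad
\xi\boxtimes y\boxtimes y'\mapsto
y\boxtimes y'\boxtimes(\gamma\gamma')^{-1}(\xi).
\]
For $\sigma=sK$ and $y^s=u_s\boxtimes y\boxtimes u_s^*$, both
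$T_\sigma(c_{X,Y})$ and $c_{T_\sigma X,T_\sigma Y}$ send
$\sigma(\xi)\boxtimes y^s$ to $y^s\boxtimes\sigma\gamma^{-1}(\xi)$. Thus $\cC$ is
a unitary $\Gamma$-crossed braided tensor category.

\subsection{Induction and equivariantization}
An object of $\cC^\Gamma$ is some $Y\in\cC$ with coherent unitaries
$w_\gamma:T_\gamma Y\to Y$. Put
$g\cdot y=w_{gK}(u_g\boxtimes y\boxtimes u_g^*)$. The $w_\gamma$ then amount to
an action of $G$ on $Y$ such that the bimodule operations and the inner product
are equivariant for $\operatorname{Ad}u_g$, and $k\cdot y=u_kyu_k^*$ for
$k\in K$. By \eqref{eq:crossed}, the braiding of $\cC^\Gamma$ satisfies
\begin{equation}\label{eq:eqbraid}
\xi\boxtimes y\mapsto y\boxtimes\xi\qquad
\text{whenever $\xi$ is $N$-central and $G$-fixed.}
\end{equation}

Define $\Phi(Y)=Y\boxtimes_NP$, and extend the left action of $N$ to $P$ by
$u_g(y\boxtimes p)=g\cdot y\boxtimes u_gp$. We view $Y$ inside $\Phi(Y)$, so that
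$g\cdot y=u_gyu_g^*$. Then $\Phi:\cC^\Gamma\to\Bim(P)$ is a unitary tensor
functor, with tensorator
$(y\boxtimes1)\boxtimes(y'\boxtimes p)\mapsto y\boxtimes y'\boxtimes p$. It sends
the object $H\otimes N$ of $\Rep(\Gamma)\subseteq\cC^\Gamma$ to $F(H)$.

\begin{lem}\label{lem:disjoint}
If $Y\in\aiBim(N)$ and $\gamma\neq1$, then $Y\boxtimes P_\gamma$ has no nonzero
approximately inner subbimodule.
\end{lem}

\begin{proof}
Let $\{\xi_j\}$ be a central basis of $Y^\omega$. Any
$\zeta\in(Y\boxtimes P_\gamma)_\omega$ equals $\sum_j\xi_j\boxtimes p_j$, where
$p_j=(\langle\xi_j|\boxtimes1)\zeta\in P_\gamma^\omega$. Each $p_j$ commutes with
$N$, so it vanishes by \eqref{eq:commutants}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{$\Phi$ takes values in $\Chi(P)$ and is braided.}
By \eqref{eq:commutants} and \eqref{eq:degree}, $P_\omega$ commutes with $Y$. So
$\Phi(Y)$ is centrally trivial. Take a central basis $\{\xi_j\}$ of $Y^\omega$
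and put
\[
x_{ij}=|\Gamma|^{-1/2}\sum_{\gamma\in\Gamma}\gamma\cdot(\xi_jb_i).
\]
This makes sense because $K$ fixes $Y_\omega$. The $x_{ij}$ are $N$-central and
$G$-fixed, hence $P$-central. By \eqref{eq:b},
\[
\sum_{i,j}|x_{ij}\rangle\langle x_{ij}|
=\frac1{|\Gamma|}\sum_\gamma\sum_j
|\gamma\cdot\xi_j\rangle\langle\gamma\cdot\xi_j|=1.
\]
So they form a basis of $Y^\omega$ over $N^\omega$, and thus a central basis of
$\Phi(Y)^\omega$. Comparing \eqref{eq:braid} with \eqref{eq:eqbraid} on the
vectors $x_{ij}\boxtimes y$ shows that $\Phi$ is braided.

\smallskip
\emph{$\Phi$ is fully faithful.}
We have $\Phi(Y)=\bigoplus_\gamma Y\boxtimes P_\gamma$. By
Lemma~\ref{lem:disjoint}, $Y$ is the largest approximately inner $N$-subbimodule
of $\Phi(Y)$. So a $P$-bimodule map $\Phi(Y)\to\Phi(Y')$ restricts to an
equivariant map $Y\to Y'$, from which it is induced.

\smallskip
\emph{$\Phi$ is essentially surjective.}
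Let $X\in\Chi(P)$, and let $Y$ be the sum of its irreducible approximately inner
$N$-subbimodules. Since $u_gYu_g^*\cong T_{gK}Y$ is approximately inner, $G$ acts
on $Y$ by conjugation. By Lemma~\ref{lem:disjoint}, $Yu_g\perp Y$ for
$g\notin K$. So the $P$-valued inner product takes values in $N$ on $Y$, and
multiplication $Y\boxtimes_NP\to X$ is an isometric $P$-bimodule map. By
Proposition~\ref{prop:01}, $(Y^\perp)^\omega$ has no nonzero $N$-central vector.
Hence a central basis of $X^\omega$ lies in $Y^\omega$, and the map is onto.

It remains to show that $Y\in\cC$. Each $y\in Y$ commutes with
$P_\omega=(N_\omega)^\Gamma$. Lemma~\ref{lem:galois} gives
$y=\sum_\gamma y_\gamma$, where $y_\gamma\in Y^\omega$ and
$y_\gamma a=\gamma(a)y_\gamma$ for $a\in N_\omega$. For $\gamma=gK$, this says
that $y_\gamma u_g^*\in X^\omega$ commutes with $N_\omega$. Apply
Lemma~\ref{lem:E} with $Q=B=N$, in the linking algebra of the $N$-bimodule $X$.
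It shows that $E(y_\gamma)u_g^*$ commutes with $N_\omega$ too. Thus
$y=\sum_\gamma E(y_\gamma)$, where $E(y_\gamma)\in Y$ satisfies
\eqref{eq:degree}. For each $\gamma$, the vectors of $Y$ satisfying
\eqref{eq:degree} form a closed subbimodule, which belongs to $\cC_\gamma$. Hence
$Y\in\cC$.

\smallskip
We have shown that $\Phi:\cC^\Gamma\to\Chi(P)$ is a unitary braided equivalence
respecting $\Rep(\Gamma)$. For any idempotent complete $\Gamma$-crossed braided
category, $Y\mapsto\bigoplus_\gamma T_\gamma Y$ is a crossed braided equivalence
from $\cC$ to the deequivariantization $(\cC^\Gamma)_\Gamma$; see
\cite[\S4]{DGNO10} and \cite{Mug04}. Therefore $\Chi(P)_\Gamma\cong\cC$.
\end{proof}

\section{Example}\label{sec:example}

\subsection{Infinite tensor products}
Let $M$ and $\psi$ be as in Theorem~\ref{thm:C}. Put
$M_n=\overline\bigotimes_{i\le n}N_i$ and $R_n=\overline\bigotimes_{i>n}N_i$.
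Suppose $g\neq1$ and $x\in M$ satisfies $ax=x\psi_g(a)$ for all $a\in N_i$. Every
slice of $x$ onto $N_i$ satisfies the same relation, and so vanishes by
outerness. Hence $x=0$. It follows that $G$ acts outerly on $M$ and on each
$R_n$, and that
\begin{equation}\label{eq:slice}
N_i'\cap P\subseteq M\qquad\text{for all }i.
\end{equation}

Connes' theorem \cite[Thm.~2.1]{Con76} says that a non-Gamma $\rm II_1$ factor
$N$ has a finite subset $\Omega$ and a constant $C$ with
$\|x-\tr(x)\|_2^2\le C\sum_{a\in\Omega}\|[a,x]\|_2^2$ for all $x\in N$. This is an
inequality between operators on $L^2(N)$, so it survives tensoring with any
Hilbert space. The expectations of $M$ onto the $N_i'\cap M$ commute, and their
product over $i\le n$ is $E_{R_n}$. So for each $n$ there are a finite
$\Omega\subseteq M_n$ and a constant $C$ with
\begin{equation}\label{eq:gap}
\|c-E_{R_n^\omega}(c)\|_2^2\le C\sum_{a\in\Omega}\|[a,c]\|_2^2
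\qquad(c\in M^\omega).
\end{equation}

\begin{lem}\label{lem:gap}
Let $X\in\Bim(M)$ and $y\in X$. If $\ip\xi y\neq0$ for some $M_n$-central
$\xi\in X^\omega$, then $\ip\eta y\neq0$ for some $M_n$-central $\eta\in X$.
\end{lem}

\begin{proof}
Write $\xi=(\xi_k)$ and let $S=E(|\xi\rangle\langle\xi|)\in\End(X_M)$. Then
$S\ge0$ and $Sx=E(\xi\ip\xi x)$ for $x\in X$. Put
$c_k=\ip\xi{\xi_k}\in M^\omega$. For $a\in M_n$, we have
$[a,c_k]=\ip\xi{[a,\xi_k]}$, which tends to $0$ in $2$-norm as $k\to\omega$. The
vectors $\eta_k=E(\xi E_{R_n^\omega}(c_k))\in X$ are $M_n$-central, and
\eqref{eq:gap} gives
\[
\|S\xi_k-\eta_k\|_2\le\|\xi\|\,\|c_k-E_{R_n^\omega}(c_k)\|_2\longrightarrow0.
\]
Suppose $\ip{\eta_k}y=0$ for all $k$. Then $\ip\xi{Sy}=\ip{S\xi}y=0$, so
$S^2y=0$ and $Sy=0$. Hence $\|\ip\xi y\|_2^2=\tr\ip y{Sy}=0$, a contradiction.
\end{proof}

\subsection{$\Chi(M\rtimes G)$ for the diagonal action}

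\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $g\neq1$. By \eqref{eq:slice}, $Mu_g$ has no nonzero $N_i$-central vector.
Applying \eqref{eq:av} to $u_g$ gives unitaries $v_i\in N_i$ with
$\|\psi_g(v_i)-v_i\|_2>\frac12$. They form a central sequence of $M$, so
$g\notin K$. If $\psi_g$ were implemented by a unitary $w\in M^\omega$, then
$w^*u_g\in(Mu_g)^\omega$ would be $M$-central. Lemma~\ref{lem:gap} would then
give a nonzero $N_1$-central vector in $Mu_g$. So $g\notin L$.

By Theorem~\ref{thm:A}, $F:\Rep(G)\to\Chi(P)$ is a fully faithful braided
functor. We show that every irreducible $X\in\Chi(P)$ is in its essential image.

\smallskip
\emph{Step 1: for some $n$, there is a nonzero $R_n$-central vector $y\in X$.}
Fix a nonzero $x\in X$. Any sequence $v_n\in U(R_n^G)$ is central in $P$, so
$\|[v_n,x]\|_2\to0$ along $\omega$. By \eqref{eq:av},
$x'=\av_{R_n^G}(x)\neq0$ for some $n$.

The algebra $R_n$ has a Galois family, namely a Pimsner--Popa basis \cite{PP86}.
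Explicitly, $q=|G|^{-1}\sum_gu_g$ is a nonzero projection in the $\rm II_1$
factor $R_n\rtimes G$, and $(R_n\rtimes G)q=R_nq$. So
$\sum_ib_iqb_i^*=1$ for finitely many $b_i\in R_n$. Comparing coefficients shows
that $\{|G|^{-1/2}b_i\}$ is a Galois family. Applying Lemma~\ref{lem:galois} to
$x'$, we find $g\in G$ and a nonzero $x'_g\in X$ with $x'_ga=\psi_g(a)x'_g$ for
$a\in R_n$. Take $y=x'_gu_g^*$.

\smallskip
\emph{Step 2: there is a nonzero $M$-central vector $h\in X$.}
Since $X^\omega$ has a central basis, $\ip\xi y\neq0$ for some
$\xi\in X_\omega$. So $E_{M^\omega}\ip\xi{yu_s}\neq0$ for some $s\in G$. Apply
Lemma~\ref{lem:gap} to $yu_s$, regarding $X$ as an $M$-bimodule. We get an
$M_{n+1}$-central $\eta\in X$ with $c=\ip\eta y\neq0$ in $P$.

Both $\eta$ and $y$ are $N_{n+1}$-central, so $c\in M$ by \eqref{eq:slice}. As
$M=M_n\overline\otimes R_n$, there are $a\in M_n$ and $t\in R_n$ with
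$\tr(t^*ca)\neq0$. Put $h=\av_{M_n}(ya)$. It is $M_n$-central, and it is
$R_n$-central because every $vyav^*$ with $v\in U(M_n)$ is. So $h$ is
$M$-central. Finally $\eta t$ is $M_n$-central, so
\[
\tr\ip{\eta t}h=\tr\ip{\eta t}{ya}=\tr(t^*ca)\neq0.
\]

\emph{Step 3: $X$ comes from $\Rep(G)$.}
The space $H=\operatorname{span}\{u_ghu_g^*\mid g\in G\}$ consists of $M$-central
vectors, so the inner product takes values in $M'\cap P=\bbC$ on it. Conjugation
makes $H$ a unitary representation of $G$, and $\zeta\otimes p\mapsto\zeta p$ is
an isometric bimodule map $F(H)\to X$. It is onto because $X$ is irreducible.
\end{proof}

Taking $G$ trivial gives $\Chi(\overline\bigotimes_iN_i)\cong\mathsf{Hilb}$, which
is also proved in \cite{Che26}.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The factor $N=\overline\bigotimes_{g\in G}L\mathbb F_2$ is non-Gamma by
\eqref{eq:gap}, and $G$ acts outerly on it by translating the tensor factors.
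Apply Theorem~\ref{thm:C} with $N_i=N$. Choose two noncommuting elements of the
$\rm II_1$ factor $N^G$. Placing them in $N_1,N_2,\dots$ gives two noncommuting
elements of $P_\omega$. A separable $\rm II_1$ factor with nonabelian central
sequence algebra is McDuff \cite{McD70}, so $P$ is McDuff. For nontrivial $G$,
the symmetric category $\Rep(G)$ is not modular.
\end{proof}

\begin{thebibliography}{DGNO10}
\footnotesize

\bibitem[BMO20]{BMO20} J.~Bannon, A.~Marrakchi and N.~Ozawa,
\emph{Full factors and co-amenable inclusions},
Comm. Math. Phys. \textbf{378} (2020). arXiv:1903.05395.

\bibitem[CHR65]{CHR65} S.~U.~Chase, D.~K.~Harrison and A.~Rosenberg,
\emph{Galois theory and Galois cohomology of commutative rings},
Mem. Amer. Math. Soc. \textbf{52} (1965).

\bibitem[Che26]{Che26} Q.~Chen,
\emph{Gauging the categorical Connes' $\tilde\chi(M)$}, arXiv:2604.21833 (2026).

\bibitem[CJP24]{CJP24} Q.~Chen, C.~Jones and D.~Penneys,
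\emph{A categorical Connes' $\chi(M)$},
Math. Ann. \textbf{389} (2024). arXiv:2111.06378.

\bibitem[Con75]{Con75} A.~Connes,
\emph{Sur la classification des facteurs de type $\rm II$},
C. R. Acad. Sci. Paris \textbf{281} (1975), 13--15.

\bibitem[Con76]{Con76} A.~Connes, \emph{Classification of injective factors},
Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem[DGNO10]{DGNO10} V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik,
\emph{On braided fusion categories I}, Selecta Math. \textbf{16} (2010), 1--119.

\bibitem[Jon]{Jon} V.~F.~R.~Jones, unpublished notes on Connes' invariant
$\chi(M)$.

\bibitem[McD70]{McD70} D.~McDuff,
\emph{Central sequences and the hyperfinite factor},
Proc. London Math. Soc. \textbf{21} (1970), 443--461.

\bibitem[M\"ug04]{Mug04} M.~M\"uger,
\emph{Galois extensions of braided tensor categories and braided crossed
$G$-categories}, J. Algebra \textbf{277} (2004), 256--281.

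\bibitem[M\"ug05]{Mug05} M.~M\"uger,
\emph{Conformal orbifold theories and braided crossed $G$-categories},
Comm. Math. Phys. \textbf{260} (2005), 727--762.

\bibitem[Nis26]{Nis26} T.~Nishihara,
\emph{Group actions on von Neumann algebras with compact open subgroups},
arXiv:2608.27827 (2026).

\bibitem[Ocn85]{Ocn85} A.~Ocneanu,
\emph{Actions of discrete amenable groups on von Neumann algebras},
Lecture Notes in Math. \textbf{1138}, Springer, 1985.

\bibitem[PP86]{PP86} M.~Pimsner and S.~Popa,
\emph{Entropy and index for subfactors},
Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 57--106.

\bibitem[Pop94]{Pop94} S.~Popa,
\emph{Approximate innerness and central freeness for subfactors: a
classification result}, in Subfactors (Kyuzeso, 1993), World Scientific, 1994.

\bibitem[Pop10]{Pop10} S.~Popa,
\emph{On spectral gap rigidity and Connes invariant $\chi(M)$},
Proc. Amer. Math. Soc. \textbf{138} (2010). arXiv:0909.5639.

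\end{thebibliography}

\end{document}
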